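\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\alp}{\operatorname{alph}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}{\preccurlyeq}
\newcommand{\nsw}{\not\preccurlyeq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{On $k$-piecewise testability and separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two languages are $k$-separable if some $k$-piecewise testable language contains the first and avoids the second. Masopust and Thomazo placed the problem in co-NP when $k$ is fixed and the languages are that of a DFA and its complement. We show that it is co-NP-complete for two arbitrary NFAs with $k$ given in binary, where the known upper bound was NEXPTIME. We also prove that if the languages of NFAs with $n_1$ and $n_2$ states are $k$-separable for some $k$, then $k=2(n_1+n_2)-1$ suffices. This is optimal up to an additive constant; the previous bound was exponential in the number of states and doubly exponential in the size $m$ of the alphabet. Finally, the minimal $k$ for which the language of an $n$-state DFA is $k$-piecewise testable can be found in time $2^m(mn)^{O(1)}$. The base~$2$ is optimal under the Strong Exponential Time Hypothesis, and no fixed-parameter algorithm exists for separability unless $\mathrm{FPT}=\mathrm{W}[1]$.
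\end{abstract}

\end{frontmatter}

\section{Introduction}
A language over $\Sigma$ is \emph{$k$-piecewise testable} ($k$-PT) if it can be built by boolean operations from the languages
\[
  \Sigma^*a_1\Sigma^*\cdots\Sigma^*a_j\Sigma^*,\qquad a_1,\dots,a_j\in\Sigma,\quad 0\le j\le k,
\]
and \emph{piecewise testable} (PT) if this holds for some $k$. The notion is due to Simon~\cite{Simon72,Simon75}. Languages $K$ and $L$ are \emph{$k$-separable} if there is a $k$-PT language $S$ with $K\subseteq S$ and $S\cap L=\emptyset$. Our subject is the following problem.
\begin{itemize}
  \itemsep0pt
  \item[] \textsc{Name: BoundedPiecewiseSeparability}
  \item[] \textsc{Input:} NFAs $\A$ and $\B$, and an integer $k\ge0$ written in binary
  \item[] \textsc{Output: Yes} exactly when $L(\A)$ and $L(\B)$ are $k$-separable
\end{itemize}
A language is $k$-PT precisely when it is $k$-separable from its complement, so the problem contains $k$-piecewise testability for DFAs as a special case. The general case is the one that arises in the simplification of XML schemas and in explaining the results of path queries~\cite{HM15,MT}. There one looks for a separator that a person can read, and $k$ measures how complicated it is.

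\paragraph{Earlier Work on Testability}
Masopust and Thomazo~\cite[Theorem~1]{MT} proved that, for fixed $k$, deciding whether a minimal DFA accepts a $k$-PT language is in co-NP. They obtained an algorithm for the minimal $k$ that is exponential in the DFA and doubly exponential in $k$. They also showed that the problem is in NL for $k\le3$, and PSPACE-complete for NFAs and fixed $k$. Kl\'ima, Kunc and Pol\'ak~\cite{KKP} proved co-NP-completeness for DFAs, both for each $k\ge4$ and when $k$ is part of the input, and gave a polynomial algorithm for fixed alphabets.\footnote{The manuscript~\cite{KKP} is unpublished. We rely on the accounts of it in~\cite{Mas16,MT}.} By a theorem of Kl\'ima and Pol\'ak~\cite{KP13}, the minimal $k$ of a PT language is at most the depth of its minimal DFA. Further classes of automata are treated in~\cite{Mas16,MK21}.

\paragraph{Earlier Work on Separability}
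Whether the languages of two NFAs are $k$-separable for \emph{some} $k$ can be decided in polynomial time~\cite{CMM13,PRZ13}, and this problem is P-complete~\cite{Mas18}. Much less was known about the value of $k$. For NFAs with $n_1$ and $n_2$ states over $m$ letters, Place, van Rooijen and Zeitoun~\cite{PRZ13} showed that if any $k$ works, then so does
\[
  k=pm\,2^{2^m m(pm+1)},\qquad p=\max(n_1,n_2)+1 .
\]
Hofman and Martens~\cite{HM15} studied $k$-separability of NFAs with $k$ as part of the input and gave an NEXPTIME upper bound; see also~\cite{Mas16}. We know of no later improvement of either bound.

\paragraph{Our Contribution}
We prove that \textsc{BoundedPiecewiseSeparability} is co-NP-complete (Theorem~\ref{thm:main}). Thus the co-NP bound of~\cite{MT} needs none of its three assumptions: that $k$ is fixed, that the automata are deterministic, and that the languages are complementary. The third is the main obstacle. For complementary languages it suffices to compare words that differ in one letter, and this reduction is not available in general. Moreover, there is a word of length $2^m-1$ that is determined by its subwords of length at most $m+1$~\cite{KS19}, so one cannot shorten a certificate while keeping its short subwords.

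We also show that $k=2(n_1+n_2)-1$ suffices whenever a PT separator exists, and that $2(n_1+n_2)-25$ may be necessary over five letters (Theorem~\ref{thm:bound}).

The remaining results describe the role of the alphabet. For a fixed alphabet the problem is NL-complete (Theorem~\ref{thm:space}). The minimal $k$ for an $n$-state DFA can be computed in time $2^m(mn)^{O(1)}$ (Theorem~\ref{thm:fpt}). Under the Strong Exponential Time Hypothesis (SETH), the base~$2$ cannot be lowered for any fixed $k\ge4$ (Theorem~\ref{thm:seth}). For separability, the exponent of the running time must depend on $m$ unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{thm:w1}).

\section{Preliminaries and Definitions}
Throughout, $\Sigma$ is an alphabet with $m\ge1$ letters, $\eps$ is the empty word, and $\alp(w)$ is the set of letters of $w$. An NFA may have several initial states, and DFAs are complete. We write $s\sw w$ if $s$ is a \emph{subword} (subsequence) of $w$. Let $\sub_k(w)$ be the set of subwords of $w$ of length at most $k$, and put $u\sim_k v$ if $\sub_k(u)=\sub_k(v)$. This is a congruence, and the $k$-PT languages are the unions of its classes.

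A \emph{$k$-witness} for $K$ and $L$ is a pair $(u,v)\in K\times L$ with $u\sim_k v$. The languages are $k$-separable if and only if they have no $k$-witness. We denote by $\kappa(K,L)$ the least $k$ for which they are $k$-separable, or $\infty$ if there is none.

Three elementary properties are used repeatedly.
\begin{itemize}
  \itemsep0pt
  \item \emph{Splitting.} If $a$ is a letter and $sat\sw xy$, then $sa\sw x$ or $at\sw y$.
  \item \emph{Convexity.} If $u\sw x\sw w$ and $u\sim_k w$, then $x\sim_k w$.
  \item \emph{Absorption.} Call $z\in B^*$ \emph{$k$-universal over} $B\subseteq\Sigma$ if all words over $B$ of length at most $k$ are subwords of $z$. An example is $y^k$ with $\alp(y)=B$. All such words are $\sim_k$-equivalent. In particular, $yzy'\sim_k z$ for $y,y'\in B^*$.
\end{itemize}

The next two results are due to Simon; see~\cite[Theorems~6.2.6 and~6.2.9]{SS} or~\cite[Section~2.3]{KS19}.

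\begin{fact}\label{fact:simon}
Let $u\sim_k v$.
\begin{enumerate}
  \itemsep0pt
  \item[(a)] There is a word $w\sim_k u$ with $u\sw w$ and $v\sw w$.
  \item[(b)] If $|v|\le|u|$, then there is a word $u'\sw u$ with $u'\sim_k u$ and $|u'|=|v|$.
\end{enumerate}
\end{fact}

For words $x,y$ and a letter $a$, the \emph{side distances} are
\[
  r(x,a)=\min\{|s| : s\sw x,\ sa\nsw x\},\qquad
  \ell(a,y)=\min\{|t| : t\sw y,\ at\nsw y\}.
\]
Put $R_j(x)=\{a\in\Sigma : r(x,a)\ge j\}$. Side distances and the following lemma go back to~\cite{SS,Simon75}; see~\cite{FK18,SV24} for their algorithmic use. We include a proof for completeness. The mirror statements hold for $\ell$.

\begin{lemma}\label{lem:side}
Let $x,y\in\Sigma^*$ and $a,b\in\Sigma$.
\begin{enumerate}
  \itemsep0pt
  \item[(a)] We have $xy\sim_k xay$ if and only if $r(x,a)+\ell(a,y)\ge k$. Consequently, $x\sim_j xy$ if and only if $\alp(y)\subseteq R_j(x)$, and $R_j(x)$ depends only on the $\sim_j$-class of $x$.
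  \item[(b)] We have $r(\eps,a)=0$, $r(xa,a)=r(x,a)+1$, and $r(xb,a)=\min\{r(x,a),r(x,b)+1\}$ if $b\ne a$.
  \item[(c)] If $x=x_1\cdots x_j$ and $\alp(x_1)\supseteq\dots\supseteq\alp(x_j)\ni a$, then $r(x,a)\ge j$. Conversely, for every $j\ge1$ there is a factorization $x=x_1\cdots x_j$ with $\alp(x_i)=R_i(x)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By splitting, the subwords of $xay$ that are not subwords of $xy$ are exactly the words $sat$ with $s\sw x$, $sa\nsw x$, $t\sw y$ and $at\nsw y$. This gives the equivalence. In particular, $a\in R_j(x)$ if and only if $x\sim_j xa$. The rest follows from convexity and the congruence property.

(b) The shortest subword of $xb$ that is not a subword of $x$ has length $r(x,b)+1$. It remains to note that $sb\sw xb$ if and only if $s\sw x$, and that, for $a\ne b$, $sa\sw xb$ if and only if $sa\sw x$.

(c) Let $s\sw x$ with $|s|<j$. Since $\alp(x_i)=\alp(x_i\cdots x_j)$, induction shows that the leftmost embedding places the $i$-th letter of $s$ within $x_1\cdots x_i$. Hence $s\sw x_1\cdots x_{j-1}$ and $sa\sw x$.

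For the converse, and for $i=1,\dots,j-1$ in turn, let $x_i$ be the shortest prefix of the remaining part of $x$ that contains all letters of that part. Let $x_j$ be what is left. The first assertion, applied to $x_1,\dots,x_{i-1},(x_i\cdots x_j)$, gives $\alp(x_i)\subseteq R_i(x)$. The last letters of the nonempty words among $x_1,\dots,x_{i-1}$ form a word $s$ whose leftmost embedding ends at the end of $x_1\cdots x_{i-1}$. If $a\notin\alp(x_i)$, then $sa\nsw x$, and so $r(x,a)<i$.
\qed\end{proof}

Pumping two automata along cycles with a common alphabet is the standard way to show that no PT separator exists~\cite{AZ97,CMM13,PRZ13}. The next lemma lets us pump at a single place and keep a given equivalence.

\begin{lemma}\label{lem:replace}
Let $x\sw x'$, $y\sw y'$, $t\sw t'$ and $xyt\sim_k x'y't'$. If $z$ is $k$-universal over $B=\alp(y')$, then $xzt\sim_k x'zt'$.
\end{lemma}
\begin{proof}
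By convexity, $xy't\sim_k xy't'\sim_k x'y't'$. We derive $xzt\sim_k xzt'$ from the first equivalence. The mirror argument derives $xzt'\sim_k x'zt'$ from the second.

Suppose that $s\sw xzt'$, $s\nsw xzt$ and $|s|\le k$. Write $s=s_1as_2$, where $s_1$ is the longest prefix of $s$ that is a subword of $xz$. Then $as_2\sw t'$ and $as_2\nsw t$. Write $s_1=s's''$, where $s'$ is the longest prefix of $s_1$ that is a subword of $x$. Then $s''\in B^*$ and $s''a\nsw z$, so $a\notin B$ by universality. Let $s_0$ be $s'$ followed by the first letter of $s''$, if there is one. Then $s_0\sw xy'$ and $s_0a\nsw x$, and $a\notin B$ gives $s_0a\nsw xy'$. The word $s_0as_2$ has length at most $k$ and is a subword of $xy't'$. By splitting it is not a subword of $xy't$, a contradiction.
\qed\end{proof}

\section{Complexity of $k$-Piecewise Separability for NFAs}\label{sec:main}
In this section, $K$ and $L$ are accepted by NFAs $\A$ and $\B$ with $n_1$ and $n_2$ states.

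\begin{theorem}\label{thm:main}
The problem \textsc{BoundedPiecewiseSeparability} is co-NP-complete.
\end{theorem}

We show that if some $\sim_k$-class meets both languages, then some class with a short representative does. The first lemma addresses positions of a shortest representative by short words.

\begin{lemma}\label{lem:window}
Let $w=xyx'$ be a shortest word of its $\sim_k$-class, where $|y|=2m+1$. Then there are words $s,t$ such that $|s|+|t|<k$, $st\sw w$, the leftmost embedding of $s$ into $w$ ends in $y$, and the rightmost embedding of $t$ starts in $y$.
\end{lemma}
\begin{proof}
Some letter $a$ occurs three times in $y$, so $y=y_1ay_2$ with $a\in\alp(y_1)\cap\alp(y_2)$. Deleting the displayed $a$ changes the class of $w$. By Lemma~\ref{lem:side}(a), there are $s\sw xy_1$ and $t\sw y_2x'$ with $sa\nsw xy_1$, $at\nsw y_2x'$ and $|s|+|t|<k$. As $a$ occurs in $y_1$ and in $y_2$, we have $s\nsw x$ and $t\nsw x'$.
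\qed\end{proof}

The second lemma says that pumping between two such addresses is an operation on classes.

\begin{lemma}\label{lem:invariant}
Let $C$ be a $\sim_k$-class whose words have a subword $st$ with $|s|+|t|<k$. For $x\in C$, write $x=x^-x^\circ x^+$, where $x^-$ is the shortest prefix with $s\sw x^-$ and $x^+$ is the shortest suffix with $t\sw x^+$. Then $B=\alp(x^\circ)$ does not depend on $x$. If $z$ is $k$-universal over $B$, then the $\sim_k$-class of $x^-zx^+$ does not depend on $x$ either.
\end{lemma}
\begin{proof}
A letter $c$ occurs in $x^\circ$ if and only if $sct\sw x$, and $|sct|\le k$. This proves the first assertion.

By Fact~\ref{fact:simon}(a), it suffices to compare $x,y\in C$ with $x\sw y$. Write $x=x_0x_1x_2$ with $x_0\sw y^-$, $x_1\sw y^\circ$ and $x_2\sw y^+$. No proper prefix of $x_0$ contains $s$ as a subword, since no proper prefix of $y^-$ does. Thus $x_0$ is a prefix of $x^-$, and likewise $x_2$ is a suffix of $x^+$. The remaining parts of $x^-$ and $x^+$ lie in $x_1\in B^*$. Absorption and Lemma~\ref{lem:replace} give $x^-zx^+\sim_k x_0zx_2\sim_k y^-zy^+$.
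\qed\end{proof}

\begin{lemma}\label{lem:short}
Let $\mu=(2m+1)(k+1)^2n_1^2n_2^2$. If $K$ and $L$ have a $k$-witness, then they have a $k$-witness $(u,v)$ with $|u|<n_1\mu$ and $|v|<n_2\mu$.
\end{lemma}
\begin{proof}
Let $w$ be a shortest word whose $\sim_k$-class $C$ meets both $K$ and $L$. Fix $u\in C\cap K$ and $v\in C\cap L$, together with accepting runs.

\begin{claim}
We have $|w|<\mu$.
\end{claim}
\begin{proof}
If $k=0$, then $w=\eps$. Let $k\ge1$ and suppose that $|w|\ge\mu$. Then $w$ contains more than $k(k+1)n_1^2n_2^2$ disjoint factors of length $2m+1$. We call them windows and number them from left to right. Let $s_i,t_i$ be the words that Lemma~\ref{lem:window} provides for window $i$.

For $x\in C$, let $P_i(x)$ be the length of the shortest prefix of $x$ that contains $s_i$, and let $Q_i(x)$ be the number of letters before the shortest suffix that contains $t_i$. Thus $P_i(x)\le Q_j(x)$ if and only if $s_it_j\sw x$. The \emph{type} of window $i$ consists of the number $|s_i|$, the states of the run on $u$ after $P_i(u)$ and $Q_i(u)$ letters, and the states of the run on $v$ after $P_i(v)$ and $Q_i(v)$ letters. There are at most $kn_1^2n_2^2$ types, so some $k+2$ windows share a type. Let $i$ be the first of them and $j$ the last.

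The words $s_it_i$ and $s_jt_j$ are subwords of $w$, while $s_jt_i$ is not, because window $i$ precedes window $j$. All three words are shorter than $k$, since $|s_i|=|s_j|$. Hence
\[
  P_i(x)\le Q_i(x)<P_j(x)\le Q_j(x)\qquad\text{for all }x\in C .
\]
We may therefore apply Lemma~\ref{lem:invariant} with $s=s_i$ and $t=t_j$. Let $z$ be the $k$-th power of a word that lists each letter of $B$ once. As the two windows have the same type, the part of the run of $\A$ that reads $u^\circ$ has the form
\[
  p\xrightarrow{\ \alpha\ }q\xrightarrow{\ \beta\ }p\xrightarrow{\ \gamma\ }q,\qquad u^\circ=\alpha\beta\gamma .
\]
Then $\alpha\beta\gamma\beta$ labels a cycle at $p$ and has alphabet $B$. The word $u^-(\alpha\beta\gamma\beta)^ku^\circ u^+$ belongs to $K$ and is equivalent to $u^-zu^+$, hence to $w^-zw^+$. In the same way, the class of $w^-zw^+$ meets $L$. But $w^\circ$ contains at least $k$ whole windows, so $|w^\circ|>km\ge|z|$. This contradicts the choice of $w$.
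\hfill$\diamond$\end{proof}

We finish by removing cycles, much as in~\cite{MT}. By Fact~\ref{fact:simon}(b), we can mark $|w|$ positions of $u$ that spell a word of $C$. In each of the $|w|+1$ unmarked gaps, delete cycles of the run until at most $n_1-1$ letters remain. The resulting word is in $K$, is shorter than $n_1(|w|+1)\le n_1\mu$, and belongs to $C$ by convexity. The same applies to $v$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bound}, whose proof uses only the preliminaries, replacing $k$ by $\min\{k,2(n_1+n_2)-1\}$ does not change the answer. After this replacement, Lemma~\ref{lem:short} gives every negative instance a witness of polynomial length. Membership of its words in $K$ and $L$ can be checked in polynomial time, and so can their $\sim_k$-equivalence~\cite{FK18}. Hardness holds already for $k=4$, a DFA and its complement~\cite{KKP}; it also follows from Lemma~\ref{lem:hitting} below.
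\qed\end{proof}

In particular, binary search finds $\kappa(K,L)$ in polynomial time with $O(\log(n_1+n_2))$ queries to an NP oracle.

\section{Complexity and the Size of the Alphabet}
We now ask how the cost of finding the minimal $k$ grows with $m$.

\paragraph{Fixed Alphabets}
A witness can be guessed letter by letter with $O(m)$ counters.

\begin{theorem}\label{thm:space}
For every fixed alphabet, \textsc{BoundedPiecewiseSeparability} is NL-complete. In general, $\kappa(K,L)$ can be computed in time $(n_1+n_2)^{O(m)}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:bound} we may assume that $k<2(n_1+n_2)$. Let $u$ be given by a set of positions of $w=c_1\cdots c_h$, and let $u_{>i}$ be the part of $u$ to the right of position $i$. Delete the other positions of $w$ from right to left. By convexity and Lemma~\ref{lem:side}(a), $u\sim_k w$ if and only if
\begin{equation}\label{eq:local}
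  r(c_1\cdots c_{i-1},c_i)+\ell(c_i,u_{>i})\ge k\qquad\text{for every position $i$ outside $u$.}
\end{equation}
By Fact~\ref{fact:simon}(a), a $k$-witness exists if and only if some word $w$ has subwords $u\in K$ and $v\in L$ that both satisfy~\eqref{eq:local}.

We guess $w$, the positions of $u$ and $v$, and the two runs from left to right. After $i$ letters we store the two current states and, for each letter $a$, the values $r(c_1\cdots c_i,a)$, $\ell(a,u_{>i})$ and $\ell(a,v_{>i})$, truncated at $k$. The recurrence of Lemma~\ref{lem:side}(b) is compatible with truncation. We use it to compute the values of $r$. The values of $\ell$ are guessed, checked against the mirror recurrence at each step, and required to be zero at the end. This forces them to be correct, so~\eqref{eq:local} can be checked along the way.

The procedure stores $O(\log(n_1n_2)+m\log(k+2))$ bits. Since NL is closed under complement, both upper bounds follow. For hardness, note that $K$ and $\Sigma^*$ are $k$-separable if and only if $K$ is empty.
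\qed\end{proof}

The same procedure removes the assumption that $k$ is fixed from the result of~\cite{MT} on NFAs.

\begin{corollary}
Given an NFA and an integer $k$ in binary, it is PSPACE-complete to decide whether the NFA accepts a $k$-PT language.
\end{corollary}
\begin{proof}
Run the procedure on the subset automata for the language and its complement, computing their transitions on demand. For an $n$-state NFA we have $n_1=n_2=2^n$, so it stores $O(mn)$ bits. Hardness holds for each fixed $k$~\cite{MT}.
\qed\end{proof}

\paragraph{The Minimal $k$ for a DFA}
For testability, the size of the alphabet can be removed from the exponent of $n$. The following theorem gives an explicit form to the polynomial bound of~\cite{KKP} for fixed alphabets and may be implicit in that manuscript. We prove it because Theorem~\ref{thm:seth} matches it.

\begin{theorem}\label{thm:fpt}
Given an $n$-state DFA, one can compute in time $2^m(mn)^{O(1)}$ the minimal $k$ for which its language is $k$-PT, or report that there is none.
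\end{theorem}
\begin{proof}
Let $L$ be the language. By Theorem~\ref{thm:bound}, only values $k<4n$ need to be tested. As observed in~\cite{MT}, Fact~\ref{fact:simon}(a) and convexity show that $L$ is not $k$-PT if and only if $L$ contains exactly one of two words $xy\sim_k xay$.

For a state $p$ and a letter $a$, let $X_p$ be the set of words leading from the initial state to $p$. Let $Y_{p,a}$ be the set of words $y$ such that exactly one of $y$ and $ay$ is accepted from $p$. By Lemma~\ref{lem:side}(a), we must decide whether $r(x,a)+\ell(a,y)\ge k$ for some $p$, $a$, $x\in X_p$ and $y\in Y_{p,a}$. Both $X_p$ and the reversal of $Y_{p,a}$ have NFAs with at most $n^2$ states. So it suffices to decide, for such an NFA and for $j<4n$, whether it accepts a word $x$ with $r(x,a)\ge j$. For $j=0$ this is nonemptiness.

Let $Q$ be the state set of this NFA and $I$ its set of initial states. Write $q\to_B q'$ if a word with alphabet exactly $B$ leads from $q$ to $q'$. All these relations are found by searching from each pair $(q,\emptyset)$ in the graph on $Q\times2^\Sigma$ that records the state and the letters read. Put $T_0=I\times2^\Sigma$ and
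\[
  T_{j+1}=\{(q',B') : (q,B)\in T_j,\ q\to_B q'\text{ and }B'\subseteq B\text{ for some }q,B\}.
\]
For $j\ge1$, the set $T_j$ contains $(q,B)$ if and only if $q$ is reached from $I$ by a word $x_1\cdots x_j$ with $\alp(x_1)\supseteq\dots\supseteq\alp(x_j)\supseteq B$. By Lemma~\ref{lem:side}(c), we only have to look for a pair $(q,\{a\})\in T_j$ with $q$ accepting. If the closure under subsets is computed by removing one letter at a time, each set $T_j$ takes time $2^m(mn)^{O(1)}$.
\qed\end{proof}

\begin{theorem}\label{thm:seth}
Fix $k\ge4$ and $0<\delta<1$. Unless SETH fails, no algorithm decides in time $2^{(1-\delta)m}n^{O(1)}$ whether a minimal $n$-state DFA over $m$ letters accepts a $k$-PT language, even if the language is known to be $(k+1)$-PT.
\end{theorem}

We reduce from \textsc{HittingSet}: given a family $E$ of subsets of $V=\{1,\dots,N\}$ and a number $h\le N$, is there a set of at most $h$ elements that meets all members of $E$?

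\begin{fact}[\cite{CDL16}]\label{fact:seth}
Under SETH, for every $\delta>0$ there is a $q$ such that \textsc{HittingSet} with sets of size at most $q$ cannot be solved in time $O(2^{(1-\delta)N})$.
\end{fact}

Partition $E$ into subfamilies $E_1,\dots,E_p$ with $p\ge1$, and let $V_i$ be the union of the members of $E_i$. Over the alphabet $V\cup\{a,\#_0,\dots,\#_p\}$, let $L_E$ consist of the words
\begin{equation}\label{eq:hitting}
  a\,x\ \#_0\#_1\cdots\#_p\ a\ \#_0\,y_1\,\#_1\cdots y_p\,\#_p\ a^{k-2},
\end{equation}
where $x$ is a strictly increasing sequence of at most $h$ elements of $V$, and each $y_i\in V_i^*$ is such that $\alp(y_i)$ meets all members of $E_i$. This language has a DFA with $O(N^2+k+\sum_i2^{|V_i|})$ states. The DFA remembers the length and the last letter while reading $x$, and the letters seen while reading $y_i$.

\begin{lemma}\label{lem:hitting}
Let $k\ge4$. The language $L_E$ is $(k+1)$-PT. It is $k$-PT if and only if $E$ has no hitting set of size at most $h$.
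\end{lemma}
\begin{proof}
Let $X$ be such a hitting set. Let $w$ be the word~\eqref{eq:hitting} in which $x$ lists $X$ and $y_i$ lists $X\cap V_i$. Cutting $w$ before each $a$ other than the first gives $k$ factors with nonincreasing alphabets, all containing $a$. By Lemma~\ref{lem:side}, $w\sim_k wa$. Since $w\in L_E$ and $wa\notin L_E$, the language is not $k$-PT.

Now let $w$ be any word~\eqref{eq:hitting} and let $w'\sim_k w$. Each marker $\#_i$ occurs exactly twice in $w'$. The projections of $w$ and $w'$ to any two markers have length four, and so they coincide. Hence the two words have the same sequence of markers, which cuts them into corresponding gaps. In either word, a marker-free word $s$ is a subword of a given gap if and only if the word listed below is a subword of the whole.
\begin{center}
\begin{tabular}{ll}
  before the first $\#_0$ & $s\,\#_0\#_0$\\
  between the first $\#_{i-1}$ and the first $\#_i$ & $\#_{i-1}\,s\,\#_i\#_i$\\
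  between the first $\#_p$ and the second $\#_0$ & $\#_p\,s\,\#_0$\\
  between the second $\#_{i-1}$ and the second $\#_i$ & $\#_{i-1}\#_{i-1}\,s\,\#_i$\\
  after the second $\#_p$ & $\#_p\#_p\,s$
\end{tabular}
\end{center}
Corresponding gaps therefore have equal alphabets, and those in the first, third and fifth rows are $\sim_{k-2}$-equivalent. A word without repeated letters is alone in its $\sim_2$-class. Thus $w'$ has the form~\eqref{eq:hitting}, with the same $x$ and the same alphabets $\alp(y_i)$, except that its last gap is $a^j$ for some $j\ge k-2$.

If $w'\sim_{k+1}w$, then $\#_p\#_pa^{k-1}\nsw w'$, so $j=k-2$ and $w'\in L_E$. If there is no hitting set of size at most $h$, then some $y_i$ contains a letter $c\notin\alp(x)$. The word $ca^{k-1}$ is not a subword of $w$, hence not of $w'$. Again $j=k-2$ and $w'\in L_E$.
\qed\end{proof}

Taking for $E$ the edges of a graph, one in each $E_i$, gives a polynomial reduction from vertex cover. This reproves the co-NP-hardness result of~\cite{KKP}. For Theorem~\ref{thm:seth} we use a coarser partition.

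\begin{proof}[of Theorem~\ref{thm:seth}]
Suppose that an algorithm runs in time $2^{(1-\delta)m}n^c$, with $c$ large enough to cover the construction and minimization of the DFA up to a factor $N^{O(1)}$. Let the members of $E$ have size at most $q$. Put $g=\lceil2cq/\delta\rceil$ and split $V$ into $g$ parts of size at most $\lceil N/g\rceil$. Group the members of $E$ according to the set of parts they meet. Then $p\le2^g$ and $|V_i|\le q\lceil N/g\rceil$. For fixed $q$ we get $m=N+O(1)$ and $n^c\le2^{\delta N/2}N^{O(1)}$. By Lemma~\ref{lem:hitting}, the instance is solved in time $2^{(1-\delta/2)N}N^{O(1)}$. As $\delta$ does not depend on $q$, this contradicts Fact~\ref{fact:seth}.
\qed\end{proof}

\paragraph{The Minimal $k$ for a Separator}
Testability and separability are both co-NP-complete, but they differ when $m$ is the parameter.

\begin{theorem}\label{thm:w1}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no computable function $f$ such that $\kappa(K,L)$ can be computed in time $f(m)(n_1+n_2)^{O(1)}$.
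\end{theorem}
\begin{proof}
We reduce from \textsc{Grid Tiling with $\le$}, which is W[1]-hard with respect to the side $D$ of the grid~\cite[Chapter~14]{CFK15}. The cells are numbered $1,\dots,D^2$ row by row, and cell $t$ carries a set $S_t\subseteq\{1,\dots,N\}^2$. Call a choice of pairs $(\alpha_t,\beta_t)\in S_t$ \emph{row-consistent} if $\alpha_t$ is nondecreasing along each row. A solution is a row-consistent choice with $\beta_{t-D}\le\beta_t$ for all $t>D$.

Put $M=D^2+1$ and $k=2MN+2$, and take the letters $c,a_1,\dots,a_M,b_1,\dots,b_M$. For $1\le t\le M$, let $X_t$ be a word ending in $a_M$ that lists once each the letter $c$, the letters $a_i$ with $i\ge t$, and the letters $b_i$ with $i\ge t-D$. A \emph{half} is a word
\[
  H=X_1^{\rho_1-\rho_0}T_1\cdots X_M^{\rho_M-\rho_{M-1}}T_M,\qquad 0=\rho_0<\rho_1<\dots<\rho_M=MN,
\]
where $T_t=c^{j_t}b_{t-D}$ for $D<t<M$, and $T_t=\eps$ otherwise. Let $\widetilde H$ be the reversal of $H$ with $a_i$ and $b_i$ interchanged for all $i$. We consider words $H\widetilde{H'}$ and write $\rho'_t,j'_t$ for the parameters of $H'$.

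The language $L$ consists of those words in which all $j_t$ and $j'_t$ equal $k$. The language $K$ consists of those in which each half encodes some row-consistent choice by
\[
  \rho_t=(t+1)N-\beta_t\quad(1\le t<M),\qquad j_t=k-1-2\rho_t+DN\quad(D<t<M).
\]
These numbers $\rho_t$ are strictly increasing, and $0<j_t<k$. Both languages have NFAs of polynomial size. To read a half, it is enough to store $t$, the number of factors $X_i$ read so far, the position in the current factor, and the current pair.

\begin{claim}\label{cl:grid}
Let $D<t<M$ and $H\widetilde{H'}=x\,c^{j_t}y$, where $x$ ends just before $T_t$ in $H$. Then $r(x,c)=\rho_t$ and $\ell(c,y)=1+\rho'_{t-D}$, whatever the exponents $j_i$ and $j'_i$ are.
\end{claim}
\begin{proof}
Attach each $T_i$ to the preceding copy of $X_i$. Then $x$ splits into $\rho_t$ factors with nonincreasing alphabets, all containing $c$, so $r(x,c)\ge\rho_t$. Equality holds because $x$ contains $a_M$ exactly $\rho_t$ times and ends with it.

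Similarly, the suffix of $y$ that comes from the prefix of $H'$ ending with $T_{t-D}$ splits into $\rho'_{t-D}$ factors with nondecreasing alphabets. The first of these alphabets consists of $c$, the $b_i$ with $i\ge t-D$, and the $a_i$ with $i\ge t-2D$. The rest of $y$ contains $c$ and uses only these letters. Hence $\ell(c,y)\ge1+\rho'_{t-D}$. Equality holds because $y$ contains $b_{t-D}$ exactly $1+\rho'_{t-D}$ times and starts with it.
\hfill$\diamond$\end{proof}

The letter $a_i$ occurs in $H\widetilde{H'}$ exactly $\rho_i+\rho'_{i+D}+1$ times if $i+D<M$, and $\rho_i+MN$ times otherwise. The symmetric formula holds for $b_i$. These numbers are less than $k$, and they determine all $\rho_i$ and $\rho'_i$ by downward induction on $i$. Hence $u\in K$ and $v\in L$ can be equivalent only if they have the same $\rho_i$ and $\rho'_i$.

In that case, $v$ arises from $u$ by inserting at least one $c$ into every nonempty $T_t$ of both halves. Insert these letters one at a time. By convexity, Lemma~\ref{lem:side} and Claim~\ref{cl:grid}, we have $u\sim_k v$ if and only if
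\[
  \rho_t+j_t+1+\rho'_{t-D}\ge k\quad\text{and}\quad\rho'_t+j'_t+1+\rho_{t-D}\ge k\qquad(D<t<M),
\]
where $j_t,j'_t$ are the exponents in $u$. For the two choices encoded in $u$, these conditions read $\beta'_{t-D}\le\beta_t$ and $\beta_{t-D}\le\beta'_t$. If they hold, the odd rows of one choice and the even rows of the other form a solution. Conversely, a solution used in both halves satisfies them. Thus a solution exists if and only if $\kappa(K,L)>k$, and $m=2D^2+3$.
\qed\end{proof}

\section{Tight Bounds on the Minimal $k$ of a Separator}\label{sec:bound}
It remains to prove the bound on $k$ that was used above. It does not involve the alphabet.

\begin{theorem}\label{thm:bound}
Let $K$ and $L$ be accepted by NFAs with $n_1$ and $n_2$ states. If they are separable by a PT language, then
\[
  \kappa(K,L)\le2(n_1+n_2)-1 .
\]
For all $n_1\ge7$ and $n_2\ge8$ there are such separable languages over five letters with $\kappa(K,L)\ge2(n_1+n_2)-25$.
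\end{theorem}

The two parts are proved in Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

\begin{lemma}\label{lem:upper}
Let $k=2(n_1+n_2)-1$. If $K$ and $L$ have a $k$-witness, then they have an $M$-witness for every $M\ge k$.
\end{lemma}
\begin{proof}
Put $N=n_1+n_2-1$, so that $k=2N+1$. Choose a $k$-witness $(u,v)$ that maximizes $|\sub_M(u)|+|\sub_M(v)|$. By Fact~\ref{fact:simon}(a), both words are subwords of some $w\sim_k u$. We fix embeddings and regard $u$ and $v$ as sets of positions of $w$. We show that $u\sim_M w$. The same argument gives $v\sim_M w$, which proves the lemma.

Let $\tilde u$ be a maximal set of positions of $w$ that contains $u$ and satisfies $\tilde u\sim_M u$. Suppose that some position $\pi$ is not in $\tilde u$, and write $w=xay$ with $a$ at position $\pi$. By convexity, $xy\sim_k xay$. By Lemma~\ref{lem:side}(a), one of $r(x,a)$ and $\ell(a,y)$ is at least $N+1$. Hence there is a factorization $w=w_0w_1w_2$ such that $\pi$ lies in $w_1$ and
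\[
  w_0\sim_{N+1}w_0w_1\qquad\text{or}\qquad w_1w_2\sim_{N+1}w_2 .
\]
Choose one with $w_1$ as long as possible. Reversing all words and both automata if necessary, we may assume that $w_0\sim_{N+1}w_0w_1$. For any set $x$ of positions of $w$, we write $x=x_0x_1x_2$ for the induced factorization.

\begin{claim}\label{cl:prefix}
The words $u_0u_1$, $v_0v_1$ and $\tilde u_0\tilde u_1$ are all $\sim_N$-equivalent to $w_0w_1$.
\end{claim}
\begin{proof}
Let $\Gamma=R_{N+1}(w_0)=R_{N+1}(w_0w_1)$. It contains $\alp(w_1)$ and so is nonempty. By Lemma~\ref{lem:side}(c), the word $w_0$ has a suffix with alphabet $\Gamma$, so it ends with a letter $b\in\Gamma$. If $\ell(c,w_2)\ge N+1$ held for all $c\in\Gamma$, then $bw_1w_2\sim_{N+1}w_2$, contrary to the choice of $w_1$. Hence there are $c\in\Gamma$ and $t\sw w_2$ with $ct\nsw w_2$ and $|t|\le N$.

Let $s\sw w_0w_1$ with $|s|\le N$. Since $r(w_0w_1,c)>N$, we have $sc\sw w_0w_1$, and so $sct\sw w$. As $|sct|\le k$, also $sct\sw u$. But $ct\nsw u_2$, so splitting gives $s\sw u_0u_1$. The same argument applies to $v$ and $\tilde u$.
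\hfill$\diamond$\end{proof}

Put $B_i=R_i(w_0w_1)$ for $1\le i\le N$. Then $B_1\supseteq\dots\supseteq B_N\supseteq\alp(w_1)$. By Claim~\ref{cl:prefix} and Lemma~\ref{lem:side}, each of $u_0u_1$, $v_0v_1$, $\tilde u_0\tilde u_1$ and $w_0w_1$ is a product of $N$ factors with alphabets $B_1,\dots,B_N$.

Fix an accepting run on $u$, and let $p_j$ be its state after the first $j$ factors of $u_0u_1$. Call $i\in\{1,\dots,N\}$ \emph{bad for $u$} if $p_{i-1}\notin\{p_i,\dots,p_N\}$. The states $p_{i-1}$ with $i$ bad are distinct from one another and from $p_N$, so at most $n_1-1$ indices are bad for $u$. Likewise, at most $n_2-1$ indices are bad for a fixed accepting run on $v$. Since $N>n_1+n_2-2$, some index $i$ is bad for neither. Put $B=B_i$. In both runs, a cycle with alphabet exactly $B$ starts at the beginning of the $i$-th factor. Repeating these cycles $M$ more times gives words $u'\in K$ and $v'\in L$ with $u\sw u'$ and $v\sw v'$.

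Let $z$ be $M$-universal over $B$, and put $\Phi(x)=x_0x_1zx_2$ for each set $x$ of positions. The factors from the $i$-th to the $N$-th lie in $B^*$, so absorption gives $u'\sim_M\Phi(u)$ and $v'\sim_M\Phi(v)$.

\begin{claim}\label{cl:insert}
We have $\Phi(u)\sim_k\Phi(w)\sim_k\Phi(v)$ and $\Phi(u)\sim_M\Phi(\tilde u)$.
\end{claim}
\begin{proof}
Write $w_0w_1=x'y'$, where $y'$ consists of the factors from the $i$-th on, so that $\alp(y')=B$. Let $u_0u_1=xy$ be the induced factorization. From $u\sim_k w$, Lemma~\ref{lem:replace} gives $xzu_2\sim_k x'zw_2$. By absorption, this means $\Phi(u)\sim_k\Phi(w)$. The other two equivalences follow in the same way from $v\sim_k w$ and $u\sim_M\tilde u$; for the last one we use that $\tilde u_0\tilde u_1$ also has a suffix with alphabet $B$.
\hfill$\diamond$\end{proof}

By Claim~\ref{cl:insert}, the pair $(u',v')$ is a $k$-witness. Since $u\sw u'$ and $v\sw v'$, the choice of $(u,v)$ forces $u'\sim_M u$. Using the claim again, and then absorption with $\alp(w_1)\subseteq B$, we obtain
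\[
  u\sim_M u'\sim_M\Phi(u)\sim_M\Phi(\tilde u)\sim_M\tilde u_0w_1z\tilde u_2 .
\]
By convexity, $\tilde u_0w_1\tilde u_2\sim_M u$. This set of positions contains $\tilde u$ and $\pi$, which contradicts the maximality of $\tilde u$. Hence $\tilde u=w$.
\qed\end{proof}

In the proof above, the factor~$2$ arises because a letter can be absorbed partly from the left and partly from the right. The next construction shows that this loss is unavoidable. Each automaton uses the same counter on both sides of the letter in question.

\begin{lemma}\label{lem:lower}
For all odd $p,q\ge1$ there are languages $K$ and $L$ over $\{a,b,c,d,e\}$, accepted by NFAs with $p+6$ and $q+7$ states, such that $\kappa(K,L)=2p+2q+5$.
\end{lemma}
\begin{proof}
Let $P$ be the set of words over $\{a,b,c,d,e\}$ with exactly $p$ occurrences of letters from $\{d,e\}$. Let $Q$ be the set of words over $\{a,b,c\}$ with exactly $q$ occurrences of letters from $\{b,c\}$. Let $O_b\subseteq\{a,b\}^*$, $O_c\subseteq\{a,c\}^*$, $O_d\subseteq\{a,b,d\}^*$ and $O_e\subseteq\{a,c,e\}^*$ consist of the words in which the letter in the subscript occurs an odd number of times. Define
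\[
  K=P\,(d\,O_b\,bc\,O_c\,e\,P)^*,\qquad L=O_d\,d\,Q\,(bac\,Q)^*\,e\,O_e .
\]
The NFA for $K$ has $p+1$ states for $P$ and five states on the way back from its final state to its initial state. The NFA for $L$ has $q+1$ states for $Q$, two for the return path $bac$, and two each for $O_d$ and $O_e$.

Let $x=(abd)^{p+1}(ab)^{q+1}$ and $y=(ca)^{q+1}(eca)^{p+1}$. Then $xy\in K$ and $xay\in L$. By Lemma~\ref{lem:side}(c), both $r(x,a)$ and $\ell(a,y)$ are at least $p+q+2$. Hence $(xy,xay)$ is a $(2p+2q+4)$-witness.

Suppose that $(u,v)$ is a $(2p+2q+5)$-witness. Since $ed\nsw v$, also $ed\nsw u$, so $u$ uses the starred factor of $K$ at most once. It therefore has $p$ or $2p+2$ letters from $\{d,e\}$, and $v$ has the same number. In $v$ this number is even, so it is $2p+2$. As $ed\nsw u$, the first factor of $u$ from $P$ has no $e$ and the second has no $d$. Thus both words project to $d^{p+1}e^{p+1}$ on $\{d,e\}$.

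Let $u^\circ\in O_b\,bc\,O_c$ and $v^\circ\in Q(bac\,Q)^*$ be the factors between the last $d$ and the first $e$. The subwords of the form $d^{p+1}se^{p+1}$ show that $u^\circ\sim_{2q+3}v^\circ$. We now repeat the argument. Since $cb\nsw u^\circ$, the word $v^\circ$ uses the starred factor at most once, and so it has $q$ or $2q+2$ letters from $\{b,c\}$. The word $u^\circ$ has the same number of them, and there the number is even. Hence $v^\circ\in Q\,bac\,Q$, and $cb\nsw v^\circ$ gives $b^{q+1}ac^{q+1}\sw v^\circ$. This word has length $2q+3$, so it is a subword of $u^\circ$, where it must use all the letters $b$ and $c$. That is impossible, because the last $b$ of $u^\circ$ is immediately followed by its first $c$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:bound}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, apply Lemma~\ref{lem:lower} with the odd numbers $p\in\{n_1-7,n_1-6\}$ and $q\in\{n_2-8,n_2-7\}$, adding an isolated state where needed.
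\qed\end{proof}

Theorem~\ref{thm:bound} also describes a separator. If any PT language separates $K$ from $L$, then so does the union of the $\sim_{2(n_1+n_2)-1}$-classes that meet $K$. We leave open the exact additive constant in this bound and the best exponent in the running time of Theorem~\ref{thm:space}.

\end{document}
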